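\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}%
  {2ex plus .5ex}{-.5em}{\normalfont\bfseries}}
\makeatother
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Cp}{\CC_p}
\newcommand{\bQ}{\overline{\QQ}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\wtG}{\widetilde{G}}
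\newcommand{\trho}{\tilde{\rho}}

\title{Lifting the Galois representations of an abelian variety
by means of a CM point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Noot asserts that the $p$-adic Galois representations of
an abelian variety over a number field have weak geometric lifts to a
$\QQ$-group with simply connected derived group, over a finite
extension of the base field. The group and the extension are the same
for all $p$.

We give a short proof in which the lifts are defined by a formula.
The group is the semidirect product of the universal cover of the
derived Mumford--Tate group with a torus. The formula compares two
sections of the fundamental group of a Shimura variety of Hodge type,
given by the abelian variety and by a CM point. The proof uses neither
the classification of Mumford--Tate groups nor any lifting theorem for
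Galois representations.
\medskip\par\noindent
\emph{2020 Mathematics Subject Classification} 11G10, 11F80, 14G35
\end{abstract}

\section*{Introduction}

Let $F$ be a number field with absolute Galois group $\cG_F$.
Fontaine and Mazur \cite{FM} call a $p$-adic representation of $\cG_F$
\emph{geometric} if it is almost everywhere unramified and potentially
semi-stable above $p$. They conjecture that every irreducible one
occurs, up to a Tate twist, in the \'etale cohomology of a variety.
In \cite{Noot}, Noot constructs test cases for this conjecture out of
abelian varieties. Our purpose is to simplify that construction.

Let $A/F$ be an abelian variety with connected Mumford--Tate group $G$
and Galois representations $\rho_p\colon\cG_F\to G(\Qp)$. A
\emph{weak geometric lift} of $\rho_p$ consists of a linear algebraic
group $G'$, a central isogeny $G^{\prime\der}\to G^\der$ identifying
$G^{\prime\ad}$ with $G^\ad$, and a geometric representation with
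values in $G'(\Qp)$ which has the same projection to $G^\ad(\Qp)$ as
$\rho_p$. Noot's main theorem \cite[Corollary~5.11]{Noot} provides a
group $\wtG/\QQ$ whose derived group is the universal cover $\Gsc$ of
$G^\der$, a finite extension $F'/F$ and, for all primes $p$ at once,
weak geometric lifts $\trho_p\colon\cG_{F'}\to\wtG(\Qp)$ of the
restrictions of the $\rho_p$. We prove it as theorem~\ref{main}, in a
slightly sharper form: $\wtG$ is a central extension of $G$ by a
torus, and $\trho_p$ lifts $\rho_p$ itself.

The original proof first replaces $A$ by another abelian variety,
using the classification of symplectic embeddings by Satake and
Deligne. This settles all simple factors except those of type
$D_k^{\mathbf{H}}$. For these, a group and a cocharacter are built
case by case from the half-spin representations, and the lifts are
supplied by Wintenberger's global lifting theorem
\cite[2.1.7]{Win}. One can bypass the classification by choosing a
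central extension abstractly, but the difficulty then remains in that
theorem. Its proof, like the later one by Patrikis \cite{Pat}, has to
kill one obstruction class in Galois cohomology for each $p$ in a
uniform way, and depends on a local lifting theorem for crystalline
representations. Another possible route is to apply
\cite[Theorem~1.2]{LZ} to a Shimura datum with simply connected
derived group. This requires canonical models beyond abelian type and
the $p$-adic Riemann--Hilbert correspondence of Liu and Zhu.

In the proof given here, no obstruction class arises. We place $A$ in
a family of abelian varieties containing a fibre $A_0$ of CM-type,
whose Galois representations $\tau_p$ take values in a maximal torus
$T$ of $G$. The topological fundamental group of the base can be taken
inside $\Gsc(\QQ)$, so its profinite completion comes with maps $m_p$
to all the $\Gsc(\Qp)$. The fibres $A$ and $A_0$ give two sections $s$
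and $s_0$ of the arithmetic fundamental group, and we put
\[
\wtG=\Gsc\rtimes T,\qquad
\trho_p(\sigma)=
\bigl(m_p(s(\sigma)s_0(\sigma)^{-1}),\,\tau_p(\sigma)\bigr).
\]
In section~\ref{sect_lift} we check that this is a homomorphism on an
open subgroup of $\cG_F$ which does not depend on $p$. In
section~\ref{sect_geom} we show that it is de Rham: the periods of $A$
and $A_0$ give an element of $G(B_\dR^+)$ intertwining $\tau_p$ and
$\rho_p$, and Hensel's lemma lifts it to an element intertwining
$\tau_p$ and $\trho_p$. Section~\ref{sect_compl}, which is not needed
for the theorem, bounds the ramification of the $\trho_p$ uniformly
and shows that they dominate all other weak geometric lifts, as in
\cite[5.9, 5.12]{Noot}.

The results we quote are stated in section~\ref{sect_prel}. The
principal ones are the existence over $\bQ$ of Shimura varieties of
Hodge type and the theorems of Deligne and Blasius on Hodge classes,
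all of which the original proof uses as well. The $p$-adic monodromy
theorem enters once, to pass from `de Rham', which is the condition
defining geometric representations in \cite{LZ,Pat}, to `potentially
semi-stable'.

Several ideas are borrowed. Deformation to a CM point goes back to
Mumford \cite{Mum} and underlies \cite{DelHodge} and \cite{Bla}. The
description of $\rho_p$ by a section of the fundamental group of a
Shimura variety is standard, see \cite{CM}. Representations are
extended from geometric to arithmetic fundamental groups by uniqueness
arguments in \cite[\S6]{DelK3} and \cite[Theorem~4]{Sim}. The group
$\wtG$ is a form of the usual device of enlarging the centre by a
torus. Lifting $p$-adic periods along an isogeny is an idea of
Wintenberger \cite{Win}, and lemma~\ref{unram} is well known,
cf.~\cite{Con}. What we have not found elsewhere is the formula for
$\trho_p$ and its direct comparison with $\tau_p$.

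\section{Preliminaries}\label{sect_prel}

\subsection{Notations.}
Number fields are subfields of $\bQ\subset\CC$, and
$\cG_E=\mathrm{Gal}(\bQ/E)$. For a linear algebraic group $H$ we write
$H^\der$ for the derived group, $H^\ad$ for the adjoint group and
$H^\ab$ for $H/H^\der$. Recall that a faithful representation of $H$
\emph{generates} all the others, by direct sums, tensor products,
duals and subquotients.

\subsection{Geometric representations.}\label{prel_geom}
For a given prime $p$, let $B^+\subset B$ be Fontaine's rings
$B_\dR^+\subset B_\dR$, see \cite{Fon}. The ring $B^+$ is a complete
discrete valuation ring containing $\bQ_p$, with fraction field $B$
and residue field $\Cp$. The reduction map $B^+\to\Cp$ is Galois
equivariant. If $K/\Qp$ is finite, the invariants of
$\mathrm{Gal}(\bQ_p/K)$ in $B$ are $K$. De Rham representations are
stable under the four operations above. By the $p$-adic monodromy
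theorem \cite[Th\'eor\`eme~0.7]{Ber}, they are potentially
semi-stable.

A continuous homomorphism $\cG_E\to H(\Qp)$ is \emph{geometric} if its
composite with every representation of $H_{/\Qp}$ is geometric. It is
enough to check this for one faithful representation.

\subsection{Mumford--Tate groups.}\label{prel_MT}
Let $C$ be an abelian variety over a number field $E$. The space
$V_C=\rH^1(C(\CC),\QQ)$ has a Hodge structure
$h_C\colon\CC^\times\to\GL(V_C\otimes\RR)$, and comparison with
\'etale cohomology gives representations $\rho_{C,p}$ of $\cG_E$ on
$V_C\otimes\Qp$. The Mumford--Tate group $G_C$ is the smallest
$\QQ$-subgroup of $\GL(V_C)$ through which $h_C$ factors. It is
connected and reductive, and the centre of $G_C(\RR)$ is compact
modulo homotheties. A \emph{Hodge tensor} is an element of some
$(V_C\otimes V_C^\vee)^{\otimes m}$ fixed by $h_C$. The group $G_C$ is
the pointwise stabilizer of finitely many Hodge tensors
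\cite[\S3]{DelHodge}.

By Deligne's theorem \cite[2.9, 2.11]{DelHodge}, the de Rham component
of a Hodge tensor is defined over $\bQ$, and there is a finite
extension $E'/E$ with $\rho_{C,p}(\cG_{E'})\subset G_C(\Qp)$ for all
$p$. In \cite{Noot}, the Mumford--Tate group is a possibly larger
group with identity component $G_C$. The hypothesis that it is
connected ensures that one can take $E'=E$.

\subsection{$p$-adic periods.}\label{prel_periods}
Keep $C/E$, fix an embedding $\bQ\to\bQ_p$ and let $D\subset\cG_E$ be
the corresponding decomposition group. The comparison isomorphism
\cite{Fal}
\[
c_C\colon V_C\otimes_\QQ B\longrightarrow\rH^1_\dR(C/E)\otimes_E B
\]
is $B$-linear, carries $\rho_{C,p}(\sigma)\otimes\sigma$ to
$1\otimes\sigma$ for $\sigma\in D$, and maps $V_C\otimes B^+$ onto the
step $\mathrm{Fil}^0$ of the tensor product filtration. By
\cite[Theorem~0.3]{Bla}, it takes every Hodge tensor to its de Rham
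component. No hypothesis on the reduction of $C$ is needed.

\subsection{Families of Hodge type.}\label{prel_family}
Polarize $C$ and let $X$ be the conjugacy class of $h_C$ under the
identity component of $G_C(\RR)$. This is a hermitian symmetric
domain, hence simply connected. It carries a family of polarized
abelian varieties whose first cohomology is the constant local system
$V_C$, with Hodge structure $x$ at the point $x\in X$. We use two
classical facts, see \cite{Mum} and
\cite[1.15, 5.1, 5.4, 5.7]{DelShim}.
\begin{itemize}
\item[(a)]
Some $h_0\in X$ factors through a maximal torus of $G_C$ defined over
$\QQ$. The fibre at $h_0$ is of CM-type, and therefore has a model
over $\bQ$.
\item[(b)]
There is an arithmetic subgroup $\Gamma_1\subset G_C(\QQ)$, acting
freely on $X$, such that the family descends to $\Gamma_1\backslash X$
with a level $3$ structure. This quotient is a smooth variety with a
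model over $\bQ$, for which the classifying map to the moduli scheme
of polarized abelian varieties with level $3$ structure is defined
over $\bQ$ and has finite fibres.
\end{itemize}

\section{Liftings of the monodromy representation}\label{sect_lift}

\subsection{}\label{setup}
For the rest of the paper, $A$ is an abelian variety over a number
field $F$. We write $V$, $h$, $G$ and $\rho_p$ for $V_A$, $h_A$, $G_A$
and $\rho_{A,p}$, and assume that every $\rho_p$ takes values in
$G(\Qp)$. Let $\pi\colon\Gsc\to G^\der$ be the universal cover, $N$
its kernel and $n$ the order of $N$. Let $X$, $\Gamma_1$ and $h_0$ be
as in~\ref{prel_family} for $C=A$, and let $T\subset G$ be a maximal
$\QQ$-torus through which $h_0$ factors.

\subsection{Construction of the group.}\label{group}
The action of $T$ on $G^\der$ by conjugation lifts to an action
$(t,g)\mapsto{}^tg$ on $\Gsc$. Put
\[
\wtG=\Gsc\rtimes T.
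\]
This is a connected reductive group over $\QQ$ with derived group
$\Gsc$. We regard $\Gsc$ and $T$ as subgroups of $\wtG$. There are two
surjective homomorphisms
\[
q\colon\wtG\to G,\quad(g,t)\mapsto\pi(g)t,
\qquad\qquad
\pr\colon\wtG\to T,\quad(g,t)\mapsto t.
\]
The kernel of $q$ is isomorphic to the maximal torus $\pi^{-1}(T)$ of
$\Gsc$. Being a normal torus in a connected group, it is central. The
kernel of $(q,\pr)\colon\wtG\to G\times T$ is $N$, which is therefore
central too.

\subsection{Construction of the family.}\label{family}
As the centre of $G(\RR)$ is compact modulo homotheties, $\Gamma_1$
has finite image in $G^\ab(\QQ)$. Choose a torsion free arithmetic
subgroup of $\Gsc(\QQ)$. Its image under the isogeny $\pi$ is
arithmetic in $G^\der$ by \cite[8.9]{Bor}, hence commensurable with
$\Gamma_1$. Passing to a subgroup of finite index, we obtain an
arithmetic group $\Gamma\subset\Gsc(\QQ)$ which $\pi$ maps
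isomorphically onto a subgroup of finite index of $\Gamma_1$.

The variety $S=\Gamma\backslash X$ is a finite \'etale cover of
$\Gamma_1\backslash X$, so it is also defined over $\bQ$, and it
inherits an abelian scheme $f\colon\cA\to S$. Let $a$ and $a_0$ be the
images of $h$ and $h_0$ in $S$. They lie over $\bQ$-points of the
moduli scheme, so they belong to $S(\bQ)$ by~\ref{prel_family}(b).
Choose a finite extension $E/F$ over which $S$, $\cA$, $a$, $a_0$ and
the isomorphism $\cA_a\cong A$ are defined. Put $A_0=\cA_{a_0}$ and
$\tau_p=\rho_{A_0,p}$. We have $V_{A_0}=V$ and $G_{A_0}\subset T$, so
by~\ref{prel_MT} we can enlarge $E$ in such a way that
\[
\tau_p(\cG_E)\subset T(\Qp)\quad\text{for all }p.
\]

Let $\Pi$ be the \'etale fundamental group of $S/E$ at the geometric
point $a_0$. There is an exact sequence
\[
1\to\Delta\to\Pi\to\cG_E\to1,
\]
where $\Delta$ is the profinite completion of
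$\pi_1(S(\CC),a_0)=\Gamma$. The sheaf $R^1f_*\Qp$ defines a
representation $r_p\colon\Pi\to\GL(V\otimes\Qp)$, equal to $\pi$ on
$\Gamma$. Since $\Gamma$ is arithmetic, its closure in $\Gsc(\Qp)$ is
profinite. The inclusion of $\Gamma$ thus extends to a continuous
homomorphism $m_p\colon\Delta\to\Gsc(\Qp)$.

The point $a_0$ defines a continuous section $s_0\colon\cG_E\to\Pi$.
The point $a$, together with the image in $S(\CC)$ of a path from $h$
to $h_0$ in $X$, defines a second one, $s$. Neither depends on $p$.
Parallel transport along this path is the identity of $V$, so we have
\begin{equation}\label{three}
r_p|_\Delta=\pi\circ m_p,\qquad
r_p\circ s_0=\tau_p,\qquad
r_p\circ s=\rho_p|_{\cG_E}.
\end{equation}

\begin{prop}\label{lift}
There are a finite extension $F'/E$ and, for every prime $p$, a
continuous homomorphism $\trho_p\colon\cG_{F'}\to\wtG(\Qp)$ such that
$q\circ\trho_p=\rho_p$ and $\pr\circ\trho_p=\tau_p$ on $\cG_{F'}$.
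\end{prop}
\begin{proof}
Let $\Delta'$ be the closed subgroup of $\Delta$ generated by the
commutators and the $n$th powers. It is normal in $\Pi$, and it is
open in $\Delta$ because $\Gamma$ is finitely generated. Hence
$\Pi'=\Delta'\rtimes s_0(\cG_E)$ is an open subgroup of
$\Pi=\Delta\rtimes s_0(\cG_E)$. Define $F'$ by
$\cG_{F'}=s^{-1}(\Pi')$. This field is independent of $p$.

Fix $p$ and $\sigma\in\cG_E$. By~\eqref{three}, the two homomorphisms
$\Delta\to\Gsc(\Qp)$ given by
\[
\delta\mapsto m_p\bigl(s_0(\sigma)\,\delta\,s_0(\sigma)^{-1}\bigr)
\qquad\text{and}\qquad
\delta\mapsto{}^{\tau_p(\sigma)}m_p(\delta)
\]
have the same composite with $\pi$. As $N$ is central, their quotient
is a continuous homomorphism $\Delta\to N(\Qp)$. The target is abelian
and killed by $n$, so the two maps agree on $\Delta'$. This says
precisely that the continuous map
\[
\tilde r_p\colon\Pi'\to\wtG(\Qp),\qquad
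\delta\,s_0(\sigma)\mapsto\bigl(m_p(\delta),\tau_p(\sigma)\bigr)
\]
is a homomorphism. By~\eqref{three} we have $q\circ\tilde r_p=r_p$ on
$\Pi'$, and $\trho_p=\tilde r_p\circ s$ has the required properties.
\end{proof}

\section{Geometric liftings of Galois representations}
\label{sect_geom}

Fix a prime $p$, and let $\trho_p$ be as in proposition~\ref{lift}.

\begin{lemma}\label{unram}
The representation $\trho_p$ is unramified at almost all places.
\end{lemma}
\begin{proof}
The image of $\trho_p$ is profinite, so it has an open normal subgroup
$U$ meeting the finite group $N(\Qp)$ trivially. For almost all $v$,
the inertia group $I_v$ lies in the open subgroup $\trho_p^{-1}(U)$.
If moreover $v\nmid p$ and both $A$ and $A_0$ have good reduction at
$v$, then $\rho_p$ and $\tau_p$ are trivial on $I_v$. In that case
$\trho_p(I_v)\subset U\cap N(\Qp)=1$.
\end{proof}

\begin{prop}\label{pst}
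For every representation $W$ of $\wtG_{/\Qp}$, the action of
$\cG_{F'}$ on $W$ through $\trho_p$ is potentially semi-stable at all
places above $p$.
\end{prop}
\begin{proof}
Fix an embedding $\bQ\to\bQ_p$, with decomposition group
$D\subset\cG_{F'}$. We are free to replace $D$ by an open subgroup.

We begin by comparing $\rho_p$ and $\tau_p$. Let $(\xi_i)$ be a finite
family of Hodge tensors of $A$ with stabilizer $G$. They are also
Hodge tensors of $A_0$. Consider the isomorphisms
\[
\phi\colon\rH^1_\dR(A_0/\bQ)\longrightarrow\rH^1_\dR(A/\bQ)
\]
which match the Hodge filtrations and the de Rham components of the
$\xi_i$. They are the points of a scheme of finite type over $\bQ$.
Any element of $G(\RR)$ conjugating $h_0$ to $h$ gives a complex point
of this scheme, so it has a $\bQ$-point $\phi$. Shrink $D$ so that it
fixes $\phi$, and put
\[
u=c_A^{-1}\circ\phi\circ c_{A_0}\in\GL(V\otimes B).
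\]
By~\ref{prel_periods}, the map $u$ fixes the $\xi_i$ and takes
$V\otimes B^+$ onto itself, so $u\in G(B^+)$. Its equivariance reads
\begin{equation}\label{intertwine}
\rho_p(\sigma)\,\sigma(u)=u\,\tau_p(\sigma)\qquad(\sigma\in D).
\end{equation}

Next we lift $u$ to $\Gsc$. The maps $q$ and $\pr$ have the same
projection to $G^\ab$, so by proposition~\ref{lift} the same is true
of $\rho_p$ and $\tau_p$ on $D$. By~\eqref{intertwine}, the image of
$u$ in $G^\ab(B^+)$ is then $D$-invariant, hence lies in
$G^\ab(\bQ_p)$. Choose $t\in T(\bQ_p)$ with the same image, shrink $D$
so that it fixes $t$, and replace $u$ by $ut^{-1}$. As $t$ commutes
with the $\tau_p(\sigma)$, the relation~\eqref{intertwine} still
holds, and now $u\in G^\der(B^+)$. The map $\pi$ is finite \'etale and
$B^+$ is complete with algebraically closed residue field. By Hensel's
lemma, $u=\pi(\tilde u)$ for some $\tilde u\in\Gsc(B^+)$.

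Finally, for $\sigma\in D$, consider the element
\[
\epsilon(\sigma)=
\tilde u^{-1}\,\trho_p(\sigma)\,\sigma(\tilde u)\,\tau_p(\sigma)^{-1}
\in\wtG(B^+).
\]
Its image under $q$ is trivial by~\eqref{intertwine}, and its image
under $\pr$ is trivial because $\pr(\tilde u)=1$. Thus
$\epsilon(\sigma)$ lies in the finite group $N(B^+)$, which reduction
identifies with $N(\Cp)$. As $D$ acts continuously on $\Cp$, the
reduction of $\epsilon$ is a continuous function of $\sigma$. Hence
$\epsilon$ is locally constant. Since $\epsilon(1)=1$, we can shrink
$D$ once more so that $\epsilon=1$.

This means that $\tilde u$ is a $D$-equivariant $B$-linear isomorphism
\[
(W,\tau_p)\otimes_{\Qp}B\longrightarrow(W,\trho_p)\otimes_{\Qp}B.
\]
As $T$ acts faithfully on $V$, the representation $(W,\tau_p)$ lies in
the category generated by the first \'etale cohomology group of $A_0$,
so it is de Rham. Therefore $(W,\trho_p)$ is a de Rham representation
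of $D$, and it is potentially semi-stable by~\ref{prel_geom}.
\end{proof}

\begin{thm}\label{main}
Let $A$ be an abelian variety over a number field $F\subset\CC$, with
connected Mumford--Tate group $G$ and Galois representations
$\rho_p\colon\cG_F\to G(\Qp)$. There exist
\begin{itemize}
\item
a connected reductive group $\wtG$ over $\QQ$ and a surjection
$q\colon\wtG\to G$, with kernel a central torus, such that
$\wtG^\der\to G^\der$ is the universal cover,
\item
a finite extension $F'/F$, and
\item
for every prime $p$, a geometric representation
$\trho_p\colon\cG_{F'}\to\wtG(\Qp)$ satisfying
$q\circ\trho_p=\rho_p|_{\cG_{F'}}$.
\end{itemize}
In particular, every $\trho_p$ is a weak geometric lift of
$\rho_p|_{\cG_{F'}}$.
\end{thm}
\begin{proof}
Take $\wtG$ and $q$ from~\ref{group}, and $F'$ and the $\trho_p$ from
proposition~\ref{lift}. The $\trho_p$ are geometric by
lemma~\ref{unram} and proposition~\ref{pst}. For the last assertion,
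note that $q$ and its restriction $\pi$ induce the same isomorphism
$\wtG^\ad\cong G^\ad$.
\end{proof}

\section{Ramification and maximality of the liftings}
\label{sect_compl}

Call a finite place of an extension of $F$ \emph{good} if it lies over
a place where $A$ has good reduction.

\begin{prop}\label{uniform}
In theorem~\ref{main}, one can choose $F'$ and the system $(\trho_p)$
so that each $\trho_p$ is unramified at all good places not dividing
$p$.
\end{prop}
\begin{proof}
The conclusions of~\ref{lift} and~\ref{main} are preserved if we
enlarge $F'$, or multiply $\trho_p$ by a continuous homomorphism
$\cG_{F'}\to N(\Qp)$. Since $A_0$ is of CM-type, it has potentially
good reduction \cite[Theorem~6]{ST}. We may thus assume that it has
good reduction everywhere over $F'$, and that $F'$ contains the group
$\mu_n$ of $n$th roots of unity. Then $\trho_p(I_v)\subset N(\Qp)$ for
all good $v\nmid p$.

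Choose a finite set $\Sigma$ of finite places of $F'$, containing
those which divide $n$ or are not good, such that the ring of
$\Sigma$-integers is principal. For $v\notin\Sigma$, let
$\kappa_v\colon\cG_{F'}\to\mu_n$ be the Kummer character of a
generator of the prime ideal $v$ of this ring. It is unramified at the
finite places outside $\Sigma\cup\{v\}$, and it identifies $\mu_n$
with the largest abelian quotient of $I_v$ killed by $n$. For
$v\notin\Sigma$ with $v\nmid p$, we therefore have
$\trho_p=\chi_v\circ\kappa_v$ on $I_v$ for a unique homomorphism
$\chi_v\colon\mu_n\to N(\Qp)$. Almost all $\chi_v$ are trivial by
lemma~\ref{unram}. Dividing $\trho_p$ by $\prod_v\chi_v\circ\kappa_v$
makes it unramified at all $v\notin\Sigma$ not dividing $p$.

There remain the good places $v\in\Sigma$. If $v\nmid p$, the
restriction of $\trho_p$ to $I_v$ has central image, so it is
invariant under conjugation by the decomposition group
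$D_v\cong I_v\rtimes\widehat{\ZZ}$. It thus extends to a continuous
homomorphism $D_v\to N(\Qp)$. By Kummer theory, this homomorphism
becomes trivial once we adjoin to $F'$ the $n$th roots of a set of
elements of $F'$ representing the finite group
$(F'_v)^\times/(F'_v)^{\times n}$. Doing so for each good $v\in\Sigma$
gives a finite extension which is independent of $p$.
\end{proof}

In the next statement one can take $G_1=G$ or, more generally, the
Mumford--Tate group of any motive in the tannakian category generated
by $A$.

\begin{prop}\label{dominate}
Let $G\to G_1$ be a surjection of algebraic groups and let
$\rho'\colon\cG_{F'}\to G'(\Qp)$ be a weak geometric lift of the
projection of $\rho_p$ to $G_1(\Qp)$. After a finite extension of
$F'$, every Galois representation obtained from $\rho'$ and a
representation of $G'_{/\Qp}$ lies in the category generated by those
obtained from $\trho_p$ and by the geometric representations with
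abelian image.
\end{prop}
\begin{proof}
We work over $\Qp$. Let $H$ be the identity component of the fibre
product of $\wtG$ and $G'$ over $G_1^\ad$. After a finite extension,
$(\trho_p,\rho')$ is a geometric representation with values in
$H(\Qp)$. Its projection to $H^\ab(\Qp)$ is then geometric too.

The group $H$ maps onto $\wtG$, so $H^\der$ maps onto $\Gsc$. The
kernel of the latter map is finite, being contained in that of
$G^{\prime\der}\to G_1^\ad$. As $\Gsc$ is simply connected, this
kernel is trivial, so $H\to\wtG\times H^\ab$ is a closed immersion.
The representations of $\wtG$ and of $H^\ab$ therefore generate all
those of $H$, in particular those which factor through $G'$.
\end{proof}

\subsection{Remark.}
The last proof applies to any weak geometric lift to a connected
reductive group with simply connected derived group. Hence, over a
finite extension and together with the abelian geometric
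representations, Noot's lifts and ours generate the same category.
Whether this category comes from abelian varieties is a separate
question. Its answer depends on the Dynkin type of $G$, and we refer
to \cite[4.9, 6.2]{Noot} for it.

\end{document}
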